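\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\title{Quantization of BMS$_3$ orbits: characters as operator traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the character formula of massive BMS$_3$ particles as a statement about traces of operators, at finite central charge and for almost every element of the group. The traces are taken in irreducible unitary representations of the full group, against one fixed sequence of trace-class operators tending to the identity. If the rotation number of the superrotation satisfies a Diophantine condition of full measure, the trace is asymptotic to the product predicted by perturbative quantization and by the Frobenius formula, with an explicit error. If the superrotation has a hyperbolic periodic orbit, the trace tends to zero faster than exponentially. On the vacuum orbit the same computation gives one factor more than the perturbative formula, and we identify its origin.
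\end{abstract}

\section{Introduction}

The solutions of asymptotically flat gravity in three dimensions are organized in coadjoint orbits of the BMS$_3$ group. Quantizing an orbit is expected to give an induced representation, realized on wavefunctions over a Virasoro orbit of supermomenta \cite{BarnichOblak}. These orbits are infinite-dimensional, so both the Hilbert space and the traces over it need a definition.

The expected answer is well known. For a constant supermomentum $p$ and spin $s$, a rotation by $\theta$ combined with a time translation by $\beta$ should have the character
\begin{equation}\label{formal}
\chi=e^{is\theta+2\pi i p\beta}\prod_{n\geq1}\frac{1}{|1-q^n|^2},\qquad q=e^{i\theta}.
\end{equation}
For the vacuum the product should start at $n=2$. Oblak \cite{Oblak} obtained these expressions by applying the Frobenius formula, formally, with a functional delta function. He also argued that the character vanishes when the superrotation is not conjugate to an element of the little group. Garbarz and Leston \cite{GL} recovered them by quantizing the orbit at leading order for large central charge $c_2$, where it becomes an infinite set of free particles on the plane. They asked why this approximation gives the full answer, and whether a Lefschetz formula holds at finite $c_2$. The same products arise as one-loop determinants \cite{BGMO,MerbisRiegler,Mao}, and path-integral arguments for one-loop exactness are given in \cite{Cotler,SimonYu}.

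To our knowledge, none of these derivations computes the trace of an operator in a unitary representation of the group. Moreover, the factors in (\ref{formal}) do not tend to one, so a regulator is needed. A regulator does not commute with the group. One therefore cannot assume that the result is a class function, which is how the formal argument passes from rotations to other superrotations.

In this note we carry out the computation. Fix real numbers $p$, $s$ and $c_2\neq0$, and put $\kappa=c_2/24\pi$. As in \cite{GL}, we take $c_1=0$. We work with an irreducible unitary representation $U$ of BMS$_3$ with these labels, acting on the Hilbert space $\bigotimes_n L^2(\mathbb R^2)$ of \cite{GL}. We introduce positive trace-class operators $K_N$ that converge strongly to the identity and do not depend on the labels or on the group element. For a superrotation $f$ and a supertranslation $\alpha$ we set
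$$\chi_N(f,\alpha):=\Tr\big(K_N\,U(f,\alpha)\big).$$
We prove three statements.

\medskip\noindent\textbf{(A)} \emph{Suppose that the rotation number $\theta=\lim_n f^n(0)/n$ satisfies
\begin{equation}\label{dioph}
|1-q^n|\geq c\,n^{-9/8}\quad\text{for all }n\geq1,\qquad q=e^{i\theta},
\end{equation}
for some $c>0$. Let $h$ be a smooth diffeomorphism with $f(h(x))=h(x+\theta)$, and let $S(h)$ be its Schwarzian derivative. Then}
\begin{equation}\label{main}
\chi_N(f,\alpha)=\exp\Big(is\theta+i\int_0^{2\pi}\big(p+\kappa S(h)\big)\frac{\alpha\circ h}{h'}\,dx\Big)\prod_{n=1}^N\frac{1}{|1-q^n|^2}\;\Big(1+O(N^{-1/8})\Big).
\end{equation}

\noindent\textbf{(B)} \emph{If $f$ has a hyperbolic periodic point, then $|\chi_N(f,\alpha)|\leq\exp(-N^{3/2}/10)$ for all large $N$.}

\medskip\noindent\textbf{(C)} \emph{For every superrotation $f_0$ and almost every $\lambda\in\mathbb R$, either (A) or (B) applies to $f=f_0+\lambda$.}

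\medskip
The map $h$ exists by the Herman--Yoccoz theorem: a smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation \cite{Herman,Yoccoz}. For $f(x)=x+\theta$ and $\alpha=\beta$, equation (\ref{main}) gives (\ref{formal}).

Several ingredients are borrowed. The measure is of the type introduced by Shavgulidze \cite{Shavgulidze}, and its use for BMS$_3$ was suggested in \cite{Oblak}. Representations of the diffeomorphism and Virasoro groups on such measures were studied in \cite{Kosyak,KosyakLeandre}. We derive the properties of the measure in the form we need, and claim novelty only for the trace formulas. Obtaining a fixed point formula \cite{AtiyahBott} from a heat kernel is a classical idea \cite{Kotake}. The difficulty here is that the number of modes grows, the space is not compact, and the Jacobian contains small divisors.

Section 2 introduces the regulator on the example of the Poincar\'e group. Section 3 describes the representations of BMS$_3$ and proves (A)--(C). Section 4 discusses the results and what remains open.

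\section{Warming up with Poincar\'e}

\subsection*{The regulator}

Give $\mathbb R^{2N}$ the standard Gaussian measure, and let $H_\nu$ be the orthonormal Hermite polynomials, of degree $|\nu|$. For $t>0$ define
$$K=\sum_\nu\rho^{|\nu|}\,|H_\nu\rangle\langle H_\nu|,\qquad \rho=e^{-t},\qquad \Tr K=(1-\rho)^{-2N}.$$
By Mehler's formula, the kernel of $K$ with respect to the Gaussian measure is
\begin{equation}\label{mehler}
K(X,Y)=\sqrt{K(X,X)K(Y,Y)}\;\exp\Big(-\frac{|X-Y|^2}{4\sinh t}\Big),\qquad
K(X,X)=\frac{e^{\rho|X|^2/(1+\rho)}}{(1-\rho^2)^{N}}.
\end{equation}

\subsection*{The character of a massive particle}

Take $N=1$ and let $X$ be the spatial momentum of a particle of mass $m$ and spin $s$. Multiplying wavefunctions by a radial weight identifies the usual Hilbert space with the Gaussian one. Setting $Y$ equal to the rotated $X$ in (\ref{mehler}) gives
\begin{equation}\label{poincare}
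\Tr\big(Ke^{i\theta J_0+i\beta P_0}\big)=e^{is\theta}\int\frac{d^2X}{2\pi(1-\rho^2)}\exp\Big(-\frac{|1-\rho q|^2|X|^2}{2(1-\rho^2)}+i\beta\sqrt{m^2+|X|^2}\Big).
\end{equation}
The Gaussian weight has total mass $|1-\rho q|^{-2}$. For $q\neq1$ it concentrates at $X=0$ as $t\to0$, so the trace tends to $e^{is\theta+i\beta m}|1-q|^{-2}$. This is the Poincar\'e character, obtained without a non-relativistic approximation. We now show that this concentration persists with infinitely many modes and a nonlinear group action.

\section{Non-perturbative quantization of BMS orbits}

Superrotations are smooth maps $f:\mathbb R\to\mathbb R$ with $f'>0$ and $f(x+2\pi)=f(x)+2\pi$. Supertranslations are smooth periodic vector fields $\alpha$. We write $R_\theta(x)=x+\theta$ and $(T_\theta w)(x)=w(x-\theta)$, and we denote the mean of a periodic function by $\langle w\rangle$. Supermomenta transform according to
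$$(f\cdot p)\circ f=\frac{p+\kappa S(f)}{f'^2},\qquad S(f)=\frac{f'''}{f'}-\frac32\frac{f''^2}{f'^2}.$$

\subsection{The measure on BMS orbits}

Fix an integer $r\geq15$. We consider real periodic functions modulo constants, represented with zero mean, with norms $\|w\|_l=\|w^{(l)}\|_{L^2}$. Let $E$ be the Hilbert space with norm $\|\cdot\|_{r-1}$, and let $H\subset E$ be the one with norm $\|\cdot\|_r$. The inclusion $H\to E$ is Hilbert--Schmidt. Let $\mu$ be the law on $E$ of
$$w=\frac{1}{\sqrt\pi}\sum_{n\geq1}\frac{X_n\cos nx+Y_n\sin nx}{n^r},$$
where $X_n,Y_n$ are independent standard Gaussians. It is invariant under $T_\theta$, and $w^{(r-1)}$ is a Brownian bridge up to a constant. We write $\Pi_N$ for the projection on the modes $n\leq N$.

To $w\in E$ we associate the diffeomorphism $g_w$, of Sobolev class $H^r$, defined by
$$g_w'=e^w/\langle e^w\rangle,\qquad \langle g_w-\id\rangle=0.$$
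Every $H^r$ diffeomorphism is $g_w\circ R_\varphi$ for a unique pair $(w,\varphi)$. Thus $E$ is a global chart on a Sobolev completion of $\mathrm{Diff}(S^1)/S^1$. The equation $f\circ g_w=g_{f\cdot w}\circ R_{\varphi(f,w)}$ defines the action of superrotations and the Wigner angle:
\begin{equation}\label{action}
\varphi(f,w)=\langle f\circ g_w-\id\rangle,\qquad f\cdot w=T_{\varphi(f,w)}\big(w+\log f'\circ g_w\big).
\end{equation}
In particular $R_\theta\cdot w=T_\theta w$. Let $\sigma$ be the odd, bounded sawtooth function for which $\sigma*u$ is the zero-mean primitive of $u-\langle u\rangle$. The variation of $g_w$ in the direction $\dot w$ is
\begin{equation}\label{variation}
\dot g_w=\sigma*(g_w'\dot w)-\langle g_w'\dot w\rangle\,(g_w-\id).
\end{equation}

We use the standard Sobolev calculus \cite{EbinMarsden}. Products and left compositions with smooth functions are smooth operations on $H^l$, $l\geq1$, with derivatives bounded on bounded sets. Composition and inversion of $H^r$ diffeomorphisms are continuous, and bounded on sets where $\log g'$ is bounded in $E$.

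\paragraph{The density.}
It is convenient to keep the zero mode for a moment. Let $\mathcal G$ be the space of diffeomorphisms $g=g_w+a$, with $a\in\mathbb R/2\pi\mathbb Z$ and measure $dm=\frac{da}{2\pi}\,d\mu(w)$. Left composition with $f$ acts by
$$(a,w)\mapsto\big(\langle f\circ g-\id\rangle,\ w+\log f'\circ g\big).$$

Let $b$ be smooth and periodic, and put $F=b\circ g$ and $v=w^{(r-1)}$. The chain rule gives $F^{(r)}=Av+B$, where $A=F'\in C^1$ and $B\in H^1$ depend smoothly on $g\in\mathcal G$. With the mollifier $\Lambda=\exp(\epsilon\partial_x^2)$, integration by parts gives
$$(\Lambda F,\Lambda w)_r=-\frac12\int A'(\Lambda v)^2-\int([\Lambda,A]v)'\,\Lambda v-\int\Lambda B'\,\Lambda v.$$
By Friedrichs' commutator lemma, $([\Lambda,A]v)'$ tends to zero in $L^2$ as $\epsilon\to0$, and its norm is at most $C\|A\|_{C^1}\|v\|_{L^2}$. The left-hand side therefore converges, boundedly on bounded sets, to the smooth function
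$$(F,w)_*:=-\frac12\int A'v^2-\int B'v.$$
Taking $F=\log f'\circ g$, we define
\begin{equation}\label{D}
D_f(g):=\lim_{\epsilon\to0}\tfrac12\big(\|\Lambda(w+F)\|_r^2-\|\Lambda w\|_r^2\big)=\tfrac12\|F\|_r^2+(F,w)_*.
\end{equation}
The last expression shows that $D_f$ is smooth on $\mathcal G$. The limit shows that
$$D_{f_1\circ f_2}(g)=D_{f_1}(f_2\circ g)+D_{f_2}(g),\qquad D_f(g\circ R_\varphi)=D_f(g).$$

\paragraph{Integration by parts.}
A \emph{test function} will mean a bounded $C^1$ function with bounded support and bounded derivative. The Gaussian divergence of a regular field $F:E\to H$ is $\delta F=(F,w)_r-\operatorname{tr}DF$. It has zero mean, and it extends by continuity through the standard bound \cite{Bogachev}
\begin{equation}\label{skor}
\|\delta F\|_{L^2(\mu)}^2\leq\int\big(\|F\|_r^2+\|DF\|_{HS}^2\big)\,d\mu.
\end{equation}

A vector field $\xi$ on the circle generates on $\mathcal G$ the field $V_\xi=(\langle\xi\circ g\rangle,\ \xi'\circ g)$. The $w$-derivative of $F=\xi'\circ g$ is $\dot w\mapsto\xi''(g)\dot g_w$. It is bounded from $E$ to $H$, hence Hilbert--Schmidt on $H$. It annihilates constants, so $\operatorname{tr}(\Lambda^2DF)$ can be computed on all of $L^2$.

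As $\epsilon\to0$, the first term of (\ref{variation}) contributes zero to this trace, because $\sigma$ is odd and bounded while the kernel of $\Lambda^2$ is an even approximate identity. The second term has rank one and contributes
$$-\langle g'\,\xi''(g)\,(g_w-\id)\rangle=\langle\xi'(g)(g'-1)\rangle=-\langle\xi'\circ g\rangle=-\partial_a\langle\xi\circ g\rangle.$$
Passing to the limit in $\delta(\Psi\Lambda^2F)$, we obtain for every test function $\Psi$ on $\mathcal G$
\begin{equation}\label{ibp}
V_\xi\Psi-(\xi'\circ g,w)_*\Psi=\partial_a\big(\Psi\langle\xi\circ g\rangle\big)-\delta\big(\Psi\,\xi'\circ g\big).
\end{equation}
In particular, the left-hand side integrates to zero.

Now put $f_\lambda=(1-\lambda)\id+\lambda f$ and $\Psi_\lambda(g)=\Psi(f_\lambda\circ g)e^{-D_{f_\lambda}(g)}$. By the cocycle identity, $\partial_\lambda\Psi_\lambda$ is the left-hand side of (\ref{ibp}) for the test function $\Psi_\lambda$ and $\xi=\partial_\lambda f_\lambda/f_\lambda'$. Hence $\int\Psi_1\,dm=\int\Psi_0\,dm$. The projection $(a,w)\mapsto T_aw$ intertwines the actions on $\mathcal G$ and $E$ and sends $m$ to $\mu$. Writing $D_f(w)=D_f(g_w)$, we conclude that
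\begin{equation}\label{qi}
\int\Psi(f\cdot w)\,e^{-D_f(w)}\,d\mu(w)=\int\Psi\,d\mu
\end{equation}
for all measurable $\Psi\geq0$. Thus $\mu$ is quasi-invariant, with a density that is smooth on all of $E$.

\subsection{The observables on BMS orbits}

The supermomentum at the point $w$ is $p_w=g_w\cdot p$, so that
$$\langle p_w,\alpha\rangle:=\int p_w\,\alpha\,dx=\int\big(p+\kappa S(g_w)\big)\frac{\alpha\circ g_w}{g_w'}\,dx,\qquad p_{f\cdot w}=f\cdot p_w.$$
On $\mathcal H=L^2(E,\mu)$ we define
\begin{equation}\label{U}
\big(U(f,\alpha)\Psi\big)(f\cdot w)=e^{i\Theta(w)+D_f(w)/2}\,\Psi(w),\qquad \Theta(w)=s\,\varphi(f,w)+\langle f\cdot p_w,\alpha\rangle.
\end{equation}
The function $\Theta$ is smooth on $E$, and $U(f,\alpha)$ is unitary by (\ref{qi}). The cocycle identities for $D$ and $\varphi$, together with $f^{-1}\cdot p_w=f'^2\,p_w\circ f-\kappa S(f)$, give
$$U(f_1,\alpha_1)U(f_2,\alpha_2)=e^{-i\kappa\int S(f_1)\alpha_2}\;U\big(f_1\circ f_2,\ \alpha_1+\mathrm{Ad}_{f_1}\alpha_2\big).$$
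This is the group law of BMS$_3$ with central charges $(0,c_2)$. For bounded continuous $\Psi$, the vector $U(f,\alpha)\Psi$ is pointwise continuous in $(f,\alpha)$ and has constant norm. Hence $U$ is strongly continuous.

We can compare with \cite{GL}. The space $\mathcal H$ is the tensor product of one copy of $L^2(\mathbb R^2)$ for each pair $(X_n,Y_n)$. Up to the phase $e^{is\theta}$, the rotation $R_\theta$ turns the $n$-th plane by $n\theta$, as it does there, with $s=2\pi j$. The energy is multiplication by
$$P_0=\langle e^w\rangle\int e^{-w}\Big(p+\frac\kappa2w'^2\Big)dx=2\pi p+\int\Big(p\,w^2+\frac\kappa2w'^2\Big)dx+O(w^3).$$
Its quadratic part is the free Hamiltonian of \cite{GL}, with coefficients $p+c_2n^2/48\pi$. For $c_2>0$ and $p\geq-\kappa/2$, the classical energy is at least $2\pi p$ on the smooth orbit \cite{Balog}, so $P_0\geq2\pi p$ by continuity. The massive orbits are those with $p>-\kappa/2$.

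We now show in two steps that $U$ is irreducible.

\paragraph{The supermomentum determines $w$.}
By L\'evy's modulus of continuity, for almost every $w$ the function $v=w^{(r-1)}$ satisfies, on every interval $I$,
\begin{equation}\label{levy}
\limsup_{x,y\in I,\ |x-y|\to0}\frac{|v(x)-v(y)|}{\sqrt{2|x-y|\log(1/|x-y|)}}=1.
\end{equation}
Suppose that $w$ and $\tilde w$ both have this property and that $p_w=p_{\tilde w}$. Then $\gamma=g_{\tilde w}^{-1}\circ g_w$ solves the differential equation $p\gamma'^2-\kappa S(\gamma)=p$, so it is smooth. From $w=\tilde w\circ\gamma+\log\gamma'$ we get $v=\gamma'^{\,r-1}\,\tilde v\circ\gamma$ up to a $C^1$ function. Applying (\ref{levy}) on small intervals gives $\gamma'^{\,r-1/2}=1$. Therefore $\gamma$ is a rotation and $w=\tilde w$.

Countably many of the functions $e^{i\langle p_w,\alpha\rangle}$ thus separate the points of a Borel set of full measure. The supertranslations then generate the maximal abelian algebra $L^\infty(\mu)$. Any operator commuting with $U$ is multiplication by a bounded function $\Phi$ invariant under superrotations.

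\paragraph{Invariant functions are constant.}
Since $\Phi$ is rotation invariant, its lift to $\mathcal G$ does not depend on $a$. Invariance also implies that $\int\Phi\Psi_\lambda\,dm$ is independent of $\lambda$, so $\Phi$ is orthogonal to (\ref{ibp}). The term $\partial_a(\cdots)$ drops out. Concentrating the test function at $a=0$, we find
\begin{equation}\label{orth}
\int\Phi\;\delta(\Psi\,b\circ g_w)\,d\mu=0
\end{equation}
for every smooth periodic $b$ and every test function $\Psi$ on $E$.

Let $\eta$ be a trigonometric polynomial, and put
$$g_n=g_{\Pi_nw},\qquad b_n=\eta\circ g_n^{-1},\qquad \gamma_n=g_n^{-1}\circ g_w,\qquad F_n=b_n\circ g_w=\eta\circ\gamma_n.$$
The Fourier coefficients of $b_n$ are smooth functions of $\Pi_nw$. They and their derivatives decay rapidly, uniformly on bounded sets. By (\ref{skor}), equation (\ref{orth}) therefore also holds with $F_n$ in place of $b\circ g_w$.

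As $n\to\infty$, $F_n\to\eta$ in $H$, boundedly on bounded sets. The derivative is
$$DF_n\,\dot w=(b_n'\circ g_w)\,Z_n,\qquad Z_n=\dot g_w-\dot g_n\circ\gamma_n.$$
For $w$ in a bounded set, the inequalities $\|\Pi_nw\|_r\leq n\|w\|_{r-1}$ and $\|w-\Pi_nw\|_\infty\leq Cn^{-2}\|w\|_{r-1}$, and the latter for $\dot w$, give
$$\|b_n'\circ g_w\|_\infty\leq C,\qquad \|b_n'\circ g_w\|_{H^r}\leq Cn,\qquad n^2\|Z_n\|_\infty+\|Z_n\|_{H^r}\leq C\|\dot w\|_{r-1}.$$
Also $Z_n\to0$ in $H^r$ for fixed $w$ and $\dot w$. Moser's product estimate gives
$$\|DF_n\dot w\|_r\leq C\big(n\|Z_n\|_\infty+\|Z_n\|_{H^r}\big),$$
which tends to zero and is at most $C\|\dot w\|_{r-1}$. Since $H\to E$ is Hilbert--Schmidt, dominated convergence and (\ref{skor}) yield $\int\Phi\,\delta(\Psi\eta)\,d\mu=0$.

By a cutoff, this extends to polynomials $\Psi$ in finitely many modes. Every non-constant Hermite polynomial has the form $\delta(\Psi\eta)$. Hence $\Phi$ is constant and $U$ is irreducible.

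\subsection{The characters of BMS}

Choose any sequence $t=t_N>0$ that satisfies, for large $N$,
$$e^{-N^{1/4}}\leq t\leq N^{-4r}.$$
Let $K_N$ be the operator $K$ of Section 2 on the first $N$ planes, tensored with the projection on the constant function in the remaining planes. Then $K_N\to1$ strongly, and $\Tr K_N\leq\exp(3N^{5/4})$ for large $N$. The kernel $K_N(w,\tilde w)$ is (\ref{mehler}) evaluated on $\Pi_Nw$ and $\Pi_N\tilde w$, with $|\cdot|=\|\cdot\|_r$.

From now on $\Pi=\Pi_N$, $Q=1-\Pi$, and $N$ is large. Constants do not depend on $N$ or $w$. By (\ref{qi}) and (\ref{U}),
$$\langle H_\nu,U(f,\alpha)H_\nu\rangle=\int H_\nu(f\cdot w)H_\nu(w)\,e^{i\Theta-D_f/2}\,d\mu.$$
By Cauchy--Schwarz the integrand has $L^1$ norm at most one. We may therefore multiply by $\rho^{|\nu|}$ and sum under the integral:
\begin{equation}\label{trace}
\chi_N(f,\alpha)=\int e^{i\Theta}\,d\tau,\qquad d\tau:=K_N(w,f\cdot w)\,e^{-D_f(w)/2}\,d\mu(w).
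\end{equation}
The measure $\tau$ is positive, and we need to find where it concentrates.

\paragraph{Reduction to approximate fixed points.}
Put $\zeta(w)=\Pi(w-f\cdot w)$, and let $\Omega_N$ be the set where
$$\|Qw\|_{r-1}\leq N^{-1/4},\qquad \|Q(f\cdot w)\|_{r-1}\leq N^{-1/4},\qquad \|\zeta\|_r\leq N\sqrt t.$$
For any measurable set $\mathcal B$, equation (\ref{mehler}) and Cauchy--Schwarz give
\begin{equation}\label{CS}
\tau(\mathcal B)\leq\sup_{\mathcal B}e^{-\|\zeta\|_r^2/4\sinh t}\,\Big(\int_{\mathcal B}K_N(w,w)\,d\mu\Big)^{1/2}\Big(\int_{f\cdot\mathcal B}K_N(w,w)\,d\mu\Big)^{1/2},
\end{equation}
where the last factor was rewritten using (\ref{qi}). Each integral is at most $\Tr K_N$. Since $\|Qw\|_{r-1}^2=\sum_{n>N}(X_n^2+Y_n^2)/n^2$, we have
$$\int e^{N^2\|Qw\|_{r-1}^2/4}\,d\mu=\prod_{n>N}\Big(1-\frac{N^2}{2n^2}\Big)^{-1}\leq e^N.$$
Hence $\|Qw\|_{r-1}>N^{-1/4}$ has probability at most $\exp(N-N^{3/2}/4)$. This event is independent of $K_N(w,w)$, which involves only $\Pi w$. Applying (\ref{CS}) to the failure of each of the three conditions, we get
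\begin{equation}\label{tail}
\tau(E\setminus\Omega_N)\leq\Tr K_N\,\big(2e^{N/2-N^{3/2}/8}+e^{-N^2/5}\big)\leq e^{-N^{3/2}/10}.
\end{equation}

On $\Omega_N$ we have $\|w-f\cdot w\|_\infty\leq C\|w-f\cdot w\|_1\leq CN^{2-r}$. The definition of $g_w$ then gives, however large $w$ may be,
\begin{equation}\label{close}
\|\log g_w'-\log g_{f\cdot w}'\|_\infty\leq CN^{2-r},\qquad \|g_w-g_{f\cdot w}\|_\infty\leq CN^{2-r}.
\end{equation}
The second bound follows from the first because $\int g_w'=2\pi$ and $\langle g_w-g_{f\cdot w}\rangle=0$.

\paragraph{Hyperbolic periodic points.}
If $w\in\Omega_N$, then $\gamma=g_{f\cdot w}\circ g_w^{-1}$ is within $CN^{2-r}$ of the identity in $C^1$, by (\ref{close}). Moreover,
$$\gamma^{-1}\circ f=g_w\circ R_{\varphi(f,w)}\circ g_w^{-1}.$$
A hyperbolic periodic point persists under small $C^1$ perturbations, and a map that is $C^1$-conjugate to a rotation has none. So if $f$ has such a point, $\Omega_N$ is empty for large $N$. Equations (\ref{trace}) and (\ref{tail}) now prove (B).

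\paragraph{Locating the approximate fixed points.}
Assume (\ref{dioph}). Composing $h$ on the right with a rotation does not change (\ref{main}), so we can take $h=g_{w_*}$ with $w_*=\log h'$ modulo constants. From $f\circ h=h\circ R_\theta$ and (\ref{D}),
\begin{equation}\label{fixed}
f\cdot w_*=w_*,\qquad D_f(w_*)=0,\qquad \Theta(w_*)=s\theta+\langle h\cdot p,\alpha\rangle.
\end{equation}

Let $w\in\Omega_N$ and $z=h^{-1}\cdot w$, so that $T_\theta z=h^{-1}\cdot(f\cdot w)$. Write both points using (\ref{action}). By (\ref{close}), their Wigner angles differ by $O(N^{2-r})$, and so do the functions on which the shifts act. Therefore
$$\|z-T_{\theta'}z\|_\infty\leq CN^{2-r}\quad\text{for some }\theta'=\theta+O(N^{2-r}).$$
For $1\leq n\leq N$, condition (\ref{dioph}) gives $|1-e^{in\theta'}|\geq N^{-2}$. Dividing the Fourier coefficients by these numbers, we obtain
\begin{equation}\label{low}
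\|\Pi z\|_l\leq CN^{l+4-r},\qquad l\geq0.
\end{equation}

For the high modes we use $w=h\cdot z=T_\psi(z+w_*\circ g_z)$, where $\psi=\varphi(h,z)$. It gives
\begin{equation}\label{boot}
z=\Pi z+T_{-\psi}Qw-Q(w_*\circ g_z).
\end{equation}
The first two terms are bounded in $\|\cdot\|_{r-4}$. The function $w_*\circ g_z$ has the same supremum and total variation as $w_*$, whatever $z$ is. The Fourier partial sums of a function are bounded by a constant times the sum of these two quantities. Hence $\|z\|_\infty\leq C$.

It follows that $g_z'$ is bounded, so $\|w_*\circ g_z\|_1\leq C$, and $\|z\|_1\leq C$ by (\ref{boot}). In general, a bound on $\|z\|_l$ gives a bound on $\|w_*\circ g_z\|_{l+1}$. Iterating (\ref{boot}), we reach $\|z\|_{r-4}\leq C$ and $\|w_*\circ g_z\|_{r-3}\leq C$. Thus $\|Q(w_*\circ g_z)\|_1\leq CN^{4-r}$, and (\ref{low}) and (\ref{boot}) give $\|z\|_1\leq CN^{5-r}$.

Finally, $\psi=O(\|z\|_1)$, the shift $T_\psi$ is an isometry, and $w_*$ is smooth. Therefore
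\begin{equation}\label{loc}
\|w-w_*\|_1\leq CN^{5-r}\qquad\text{on }\Omega_N.
\end{equation}

\paragraph{The determinant.}
The linearization of $w\mapsto f\cdot w$ at $w_*$, along smooth directions, is $WT_\theta W^{-1}$, where $W$ is the linearization of $z\mapsto h\cdot z$ at $0$. From (\ref{action}) and (\ref{variation}),
\begin{align*}
Wz&=z+w_*'\,\big(\sigma*z-\langle h'\,(\sigma*z)\rangle\big),\\
W^{-1}y&=y-\frac{w_*'}{h'}\,\big(\sigma*(h'y)-\langle h'y\rangle(h-\id)\big).
\end{align*}
All coefficients are smooth, and $\sigma*$ divides the $m$-th Fourier mode by $im$. So the Fourier matrix elements $(n,m)$ of $W-1$ and $W^{-1}-1$ are bounded by
$$C_k\,|m|^{-1}(1+|n-m|)^{-k}\qquad\text{for every }k.$$
The same bound holds in the orthonormal Fourier basis of any fixed norm $\|\cdot\|_l$, because $|n/m|\leq1+|n-m|$. In each such norm, $W^{\pm1}$ is therefore bounded, and
\begin{equation}\label{edge}
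\|\Pi W^{\pm1}Q\|_{HS}+\|QW^{\pm1}\Pi\|_{HS}\leq C/N.
\end{equation}
For the second term we also use $|m|^{-1}\leq|n|^{-1}(1+|n-m|)$.

On the $2N$-dimensional space $\Pi E$, put $W_\pm=\Pi W^{\pm1}\Pi$. By (\ref{edge}),
$$W_+W_-=1-\Pi WQW^{-1}\Pi=1+O(N^{-2})$$
in trace norm. Hence $W_\pm^{-1}$ are uniformly bounded and $\det(W_+W_-)=1+O(N^{-2})$. The matrix we need is
$$M_N:=\Pi\,(1-WT_\theta W^{-1})\,\Pi=W_+(1-T_\theta)W_-+\Pi WQ\,(1-T_\theta)\,QW^{-1}\Pi.$$
The last term crosses the cutoff twice, so its trace norm is $O(N^{-2})$. This beats the small divisors, since $\|(1-T_\theta)^{-1}\|\leq CN^{9/8}$ on $\Pi E$. We can thus write $M_N=W_+(1-T_\theta)(1+Z)W_-$, with $Z=O(N^{-7/8})$ in trace norm. Consequently, in each fixed norm $\|\cdot\|_l$,
\begin{equation}\label{det}
\det M_N=\prod_{n=1}^N|1-q^n|^2\,\big(1+O(N^{-7/8})\big),\qquad \|M_N^{-1}\|\leq CN^{9/8}.
\end{equation}
The operator $L_N:=\Pi WT_\theta W^{-1}Q$ crosses the cutoff once, so $\|L_N\|\leq C/N$.

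\paragraph{The integral.}
Put $y=w-w_*$. In (\ref{action}), both $\varphi(f,w)$ and $w+\log f'\circ g_w$ are smooth functions of $w\in H^1$. The first two derivatives of $\varphi\mapsto T_\varphi\Pi$ have norm at most $N^2$. For $\|y\|_1\leq1$, Taylor's formula therefore gives
\begin{gather}\label{taylor}
\zeta=M_N\Pi y-L_NQy+\mathcal R(y),\\
\|\mathcal R(y)\|_0\leq CN^2\|y\|_1^2,\qquad \|D\mathcal R(y)\|_{H^1\to L^2}\leq CN^2\|y\|_1.\nonumber
\end{gather}
Let $\mathcal U_N$ be the set where
$$\|Qw\|_{r-1}\leq N^{-1/4},\qquad \|\zeta\|_r\leq N\sqrt t,\qquad \|\Pi y\|_1\leq N^{6-r}.$$
It contains $\Omega_N$ by (\ref{loc}), so its complement obeys the bound (\ref{tail}).

Fix $Qw$ and $\zeta$ subject to the first two conditions. Since $w_*$ is smooth, $\|Qy\|_{r-1}\leq2N^{-1/4}$ and $\|Qy\|_1\leq N^{2-r}$. Equation (\ref{taylor}) is equivalent to
\begin{equation}\label{contr}
\Pi y=M_N^{-1}\big(\zeta+L_NQy-\mathcal R(y)\big).
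\end{equation}
On the ball $\|\Pi y\|_1\leq N^{6-r}$, the right-hand side has $\|\cdot\|_1$ norm at most
$$CN^{9/8}\big(N^{1-2r}+N^{1-r}+N^{15-2r}\big)<N^{6-r},$$
and its derivative has norm at most $CN^{81/8-r}$. It is a contraction, so there is exactly one solution in the ball. Thus $(Qw,\zeta)$ are coordinates on $\mathcal U_N$. As the dimension is $2N$, the Jacobian of $\Pi w\mapsto\zeta$ equals $\det M_N\,(1+O(N^{-1}))$.

Estimating (\ref{contr}) in the norm of $E$ instead, and using $r\geq15$, we find
$$\|\Pi y\|_{r-1}\leq CN^{9/8}\big(N^{1-2r}+N^{-5/4}+N^{13-r}\big)\leq CN^{-1/8}.$$
So $\|w-w_*\|_{r-1}\leq CN^{-1/8}$ on $\mathcal U_N$. Since $D_f$ and $\Theta$ are smooth on $E$, equation (\ref{fixed}) gives
$$e^{i\Theta-D_f/2}=e^{i\Theta(w_*)}\big(1+O(N^{-1/8})\big)\qquad\text{on }\mathcal U_N.$$

It remains to integrate the kernel. Write $X=\Pi w$ and $|\cdot|=\|\cdot\|_r$. By (\ref{mehler}),
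$$K_N(w,f\cdot w)\,d\mu=\frac{e^{-|\zeta|^2/4\sinh t}}{(2\pi(1-\rho^2))^N}\,\exp\Big(\frac{\rho\,(|X|^2+|X-\zeta|^2)}{2(1+\rho)}-\frac{|X|^2}{2}\Big)\,dX\,d\mu(Qw).$$
On $\mathcal U_N$ we have $|X|\leq CN$. The exponent in the second factor is therefore $O(t|X|^2+|X||\zeta|+|\zeta|^2)=O(N^{-1})$. The first factor has total $\zeta$-integral $\rho^{-N}=1+O(N^{-1})$. By Markov's inequality, only a fraction $O(N^{-1})$ of it lies outside $|\zeta|\leq N\sqrt t$. The condition on $Qw$ holds with probability $1-O(N^{-1})$.

Changing variables from $X$ to $\zeta$, we arrive at
$$\chi_N(f,\alpha)=\frac{e^{i\Theta(w_*)}}{\det M_N}\big(1+O(N^{-1/8})\big)+O\big(e^{-N^{3/2}/10}\big).$$
Since $\prod_{n\leq N}|1-q^n|^{-2}\geq4^{-N}$, the last term can be absorbed in the relative error. With (\ref{fixed}) and (\ref{det}), this is (\ref{main}), and (A) is proved.

\paragraph{Almost every group element.}
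Tsujii's theorem \cite{Tsujii} states that, for a smooth $f_0$ and almost every $\lambda$, the rotation number of $f_0+\lambda$ divided by $2\pi$ is either rational or of Roth type. Roth type means that $|1-q^n|\geq c_\epsilon n^{-1-\epsilon}$ for every $\epsilon>0$, which implies (\ref{dioph}).

For a rational value $k/n$, the equation $(f_0+\lambda)^n(x)=x+2\pi k$, with the power denoting iteration, defines a smooth function $\lambda(x)$. Its critical points are exactly the non-hyperbolic periodic points. By Sard's theorem its critical values form a null set. Taking the union over $k$ and $n$ proves (C).

Some arithmetic condition is necessary in (A). As in (\ref{poincare}),
$$\chi_N(R_\theta,0)=e^{is\theta}\prod_{n\leq N}|1-\rho q^n|^{-2},\qquad |1-\rho q^n|^2=(1-\rho)^2+\rho|1-q^n|^2.$$
For a dense $G_\delta$ set of irrational $\theta/2\pi$, one has $|1-q^N|<t_N^2$ for infinitely many $N$. Along these $N$, the ratio of the trace to the product in (\ref{main}) tends to zero.

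\paragraph{The vacuum orbit.}
Nothing above excludes $p=-c_2/48\pi$, for which the little group is PSL$(2,\mathbb R)$. We showed that $w\mapsto p_w$ is injective almost everywhere. It therefore identifies $\mathcal H$ with the $L^2$ space of the completed vacuum orbit, equipped with the image of $\mu$. For $s=0$, equation (\ref{U}) is then the induced vacuum representation for that measure. Nevertheless, the product in (\ref{main}) starts at $n=1$, whereas the vacuum formula of \cite{Oblak,GL} starts at $n=2$.

The extra factor is the character $|1-q|^{-2}$ of Section 2, and its origin is visible in (\ref{levy}). Replacing $g_w$ by $g_w\circ\gamma$, with $\gamma$ a boost, leaves the supermomentum unchanged but alters the roughness of $w$. A typical supermomentum thus singles out a rest frame. The two boost directions, which are discarded in perturbation theory, remain genuine coordinates for this measure.

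\section{Conclusions}

We have shown that the massive BMS$_3$ character is the asymptotic value of operator traces in an irreducible unitary representation, for every $c_2\neq0$. The result covers all supertranslations and almost all superrotations. It includes the invariance under conjugation and, on the open dense set of superrotations with a hyperbolic periodic point, the vanishing predicted in \cite{Oblak}.

The proof also answers, for these representations, the question raised in \cite{GL}. The labels $p$, $s$ and $c_2$ enter the trace (\ref{trace}) only through the phase $\Theta$. The positive measure $\tau$ does not depend on them, and it concentrates at a single point. The trace therefore sees only the classical charges at that point and the linearized action around it. Leading-order perturbation theory already contains both, which is why it gives the exact answer.

Some questions remain open. We have not treated irrational rotation numbers violating (\ref{dioph}), rational ones without a hyperbolic orbit (including pure supertranslations), or orbits without a constant representative. The result holds for all $r$ and $t_N$ in the stated ranges, but we do not claim it for arbitrary measures or regulators. Finally, we have not recovered the vacuum product starting at $n=2$. Our quantization gives a different answer there, and we do not know whether a measure that selects no rest frame would restore the perturbative one.

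\end{document}
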